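\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\dM}{d_{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mdnm}{\mathcal{M}_d^{n,m}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Shifted Lattices and Persistence Modules]{Shifted Lattices and the Asymptotic Dimension of Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

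\begin{abstract}
We give a short proof of the theorem of Majhi, Mitra and Virk that the $d$-parameter persistence modules with at most $n$ generators and $m$ relations have asymptotic and Assouad--Nagata dimension $K=d(n+m)$ under the interleaving distance.
The required cover is written down directly.
Among $K+1$ diagonal translates of a lattice, one keeps clear of all $K$ grade coordinates of a given module, and modules are grouped by the isomorphism type of their restriction to that translate.
This needs no induction and no gluing, and at scale $r$ it gives sets of diameter at most $3(K+1)r$.
The lower bound follows from one inequality between ranks.
The same lemmas give dimension $K$ under the matching distance for every $d\ge2$, which was known for $d=2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Asymptotic dimension is Gromov's large-scale analogue of covering dimension~\cite{Gromov1993,BellDranishnikov2008}, and Assouad--Nagata dimension is the variant in which the size of the covering sets must be linear in the scale~\cite{LangSchlichenmaier2005}.
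Mitra and Virk showed that the persistence diagrams with at most $n$ points have asymptotic dimension $2n$ for the bottleneck distance~\cite{MitraVirk2021}.
With two parameters, a bound on the number of bars in each slice leaves the dimension infinite~\cite{MMV-coarse}.
Majhi, Mitra and Virk~\cite{MMV} recently showed that a bound on the presentation makes it finite, and they found the exact value.

Their upper bound, the only earlier one we know, is proved by induction on the number of distinct coordinates among the grades of a minimal presentation.
At each step and each scale, the modules with two close coordinates are pushed into the previous stratum.
For the others, the coordinates are shown to be stable under interleavings, which gives a map to a union of Euclidean spaces.
The two resulting covers are then merged by saturated unions.
This paper replaces that argument by a single application of the pigeonhole principle.

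\subsection*{Results}
Let $\Mdnm$ be the set of isomorphism classes of $d$-parameter modules, over an arbitrary field, that can be presented with at most $n$ generators and $m$ relations.
Following~\cite{MMV}, we call $K=d(n+m)$ the \emph{position count}.
The first statement is the main theorem of that paper~\cite[Thm.~5.3]{MMV}, with an explicit constant added.

\begin{theorem*}[Theorem~\ref{thm:position}]
Let $d\ge2$, $n\ge1$ and $m\ge0$.
Then $(\Mdnm,\di)$ has asymptotic dimension $K$ and Assouad--Nagata dimension $K$.
For each $r>0$ it is covered by $K+1$ families, each $r$-disjoint, of sets of diameter at most $3(K+1)r$.
\end{theorem*}

We fix $K+1$ translates of a lattice, independently of any module.
A grade coordinate can come close to only one of them, so each module is constant near all points of some translate (Lemma~\ref{lem:shifts}).
Two nearby modules that are constant near the points of the same lattice have isomorphic restrictions to it (Lemma~\ref{lem:rigid}), and two modules with isomorphic restrictions are within one lattice step of each other (Lemma~\ref{lem:reconstruct}).
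So the translates index the families, and the isomorphism types of restrictions index their members.

Applying these lemmas once more, on each slice, gives the second statement.
Its case $d=2$ is~\cite[Thm.~9.5]{MMV}.

\begin{theorem*}[Theorem~\ref{thm:matching}]
Let $d\ge2$, $n\ge1$ and $m\ge0$.
Under the matching distance, $\Mdnm$ and its metric quotient have asymptotic dimension $K$ and Assouad--Nagata dimension $K$.
\end{theorem*}

The ingredients have precedents.
Diagonal shifts with a pigeonhole argument are a classical way to cover $\R^K$ by $K+1$ separated families of cubes, and they are familiar in geometric algorithms from Hochbaum and Maass~\cite{HochbaumMaass1985} and Chan~\cite{Chan1998}.
Approximating a module by its restriction to a grid is standard; see Vipond~\cite{Vipond2020} and Bauer and Scoccola~\cite{BauerScoccola}.
Lemma~\ref{lem:rigid} is a variant of~\cite[Lemma~5.1]{MMV}, where the grid is required to contain all the grades.
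Our lower bound uses the modules of~\cite[Prop.~4.3]{MMV}, with the grades placed so that ranks alone detect them.
What we add is the observation that, on lattices which avoid the grades, the restrictions themselves form an optimal cover.

No result of~\cite{MMV} is used in the proofs.
The only substantial external input is Gale's Hex theorem, in the lower bound, where~\cite{MMV} uses Lebesgue's covering theorem.

\subsection*{Organization}
Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:lower} proves the lower bound for both distances, and Section~\ref{sec:position} completes the proof of the main theorem.
Section~\ref{sec:matching} treats the matching distance, and Section~\ref{sec:disc} compares the two approaches.

\section{Preliminaries}\label{sec:prelim}

Fix a field $k$.
We order $\R^d$ coordinatewise and put $\one=(1,\dots,1)$.
The theorems concern $d\ge2$, but we allow $d=1$ in the definitions in order to treat slices.

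\subsection{Modules and presentations}\label{sec:modules}
A \emph{module} is a functor $M$ from the poset $\R^d$ to finite-dimensional $k$-vector spaces, with structure maps $M(x\le y)$.
Let $e_1,\dots,e_n$ be the standard basis of $k^n$.
A \emph{presentation} with $n$ generators and $m$ relations consists of \emph{grades} $g_1,\dots,g_n,h_1,\dots,h_m\in\R^d$ and vectors $\rho_j\in\langle e_i:g_i\le h_j\rangle$, $1\le j\le m$.
It presents the module
\begin{equation}\label{eq:pres}
  M(x)=\langle e_i:g_i\le x\rangle\,\big/\,\langle\rho_j:h_j\le x\rangle,
\end{equation}
whose structure maps are induced by the identity of $k^n$.
In~\cite{MMV} the bounds defining $\Mdnm$ are imposed on a minimal presentation.
This gives the same set, because a minimal presentation is a summand of any other~\cite[\S7]{BotnanLesnick2023}.

Call $S\subset\R$ a \emph{critical set} for $M$ if $M(x\le y)$ is an isomorphism whenever $S$ misses all the intervals $(x_1,y_1],\dots,(x_d,y_d]$.
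The coordinates of the grades of a presentation form a critical set.
Indeed, if they miss these intervals, then the same grades lie below $x$ and below $y$, and $M(x\le y)$ is the identity by~\eqref{eq:pres}.
Thus \emph{every module in $\Mdnm$ has a critical set with at most $d(n+m)$ elements}.

\subsection{Distances}\label{sec:distances}
Modules $M$ and $N$ are \emph{$\eps$-interleaved} if there are maps $\varphi_x\colon M(x)\to N(x+\eps\one)$ and $\psi_x\colon N(x)\to M(x+\eps\one)$, natural in $x$, such that
\[
  \psi_{x+\eps\one}\,\varphi_x=M(x\le x+2\eps\one),\qquad
  \varphi_{x+\eps\one}\,\psi_x=N(x\le x+2\eps\one).
\]
The \emph{interleaving distance} $\di(M,N)\in[0,\infty]$ is the infimum of such $\eps\ge0$.
Composing with structure maps shows that $M$ and $N$ are $\eps$-interleaved for every $\eps>\di(M,N)$.

A line $L(t)=b+tv$ in $\R^d$ is \emph{normalized} if $\min_iv_i=1$, and the one-parameter module $M\circ L$ is then a \emph{slice} of $M$.
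The \emph{matching distance} is
\[
  \dM(M,N)=\sup_{L\text{ normalized}}\di(M\circ L,N\circ L).
\]
This agrees with the definition by barcodes in~\cite{CerriEtAl2013,Landi2018,MMV}, since by the isometry theorem the interleaving distance of pointwise finite-dimensional one-parameter modules is the bottleneck distance of their barcodes~\cite{Lesnick2015}.
Because $L(t)+\eps\one\le L(t+\eps)$, an $\eps$-interleaving of two modules induces one of their slices, which gives Landi's inequality $\dM\le\di$~\cite{Landi2018}.

If $\dM(M,N)<\eps$, then for every normalized $L$ and all $t\le t'$,
\begin{equation}\label{eq:rank}
  \rank M\bigl(L(t-\eps)\le L(t'+\eps)\bigr)\ \le\ \rank N\bigl(L(t)\le L(t')\bigr),
\end{equation}
because an $\eps$-interleaving of the slices factors the first map through the second.

\subsection{Asymptotic dimension}\label{sec:asdim}
Let $X$ carry a pseudometric with values in $[0,\infty]$.
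A family of subsets of $X$ is \emph{$r$-disjoint} if any two points from different members are at distance at least $r$.
Suppose that for each $r>0$ there are $K+1$ families, each $r$-disjoint, which together cover $X$ and whose members have diameter at most $D(r)<\infty$.
Then $X$ has \emph{asymptotic dimension} at most $K$.
If one can take $D(r)=cr$ for a constant $c$, then $X$ has \emph{Assouad--Nagata dimension} at most $K$.
The first dimension never exceeds the second, and neither changes when points at distance $0$ are identified.

Gale's Hex theorem~\cite{Gale1979} implies the following for positive integers $K$ and $R$: if $\{0,\dots,R\}^K$ is a union of $K$ sets, then one of them contains a path, with steps of $\ell^\infty$-length $1$, joining two opposite faces.
We use it through a standard consequence.

\begin{lemma}[Cubes]\label{lem:cubes}
If $([0,R]^K,\norm{\cdot}_\infty)$ embeds isometrically in $X$ for every positive integer $R$, then $X$ has asymptotic dimension at least $K$.
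\end{lemma}

\begin{proof}
Otherwise $X$ is covered by $K$ families, each $2$-disjoint, of sets of diameter at most some $D$.
Take $R>D$.
By the Hex theorem, the union of one family contains a path with steps of length $1$ joining opposite faces of the embedded cube.
By $2$-disjointness this path stays in one member, whose diameter is then at least $R>D$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We put the generators on one antichain and the relations on another, far above the first, and let every relation kill $e_1$.

\begin{proposition}[Lower bound]\label{prop:lower}
Let $d\ge2$, $n\ge1$, $m\ge0$ and $K=d(n+m)$.
For every $R>0$ there is a map $z\mapsto M_z$ from $[0,R]^K$ to $\Mdnm$ such that
\[
  \dM(M_z,M_{z'})=\di(M_z,M_{z'})=\norm{z-z'}_\infty.
\]
Hence $\Mdnm$ has asymptotic dimension at least $K$ under either distance.
\end{proposition}

\begin{proof}
Write $z=(a_1,\dots,a_n,b_1,\dots,b_m)$ with $a_i,b_j\in[0,R]^d$.
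Put $w=(3R,-3R,0,\dots,0)\in\R^d$ and $C=3(n+m+1)R$, and let $M_z$ be presented by
\[
  g_i=iw+a_i,\qquad h_j=jw+b_j+C\one,\qquad \rho_j=e_1.
\]
For any $z'\in[0,R]^K$, possibly equal to $z$, with grades $g'_i$ and $h'_j$, we have:
\begin{enumerate}
\item[(a)] $h_j\ge g'_i+3R\one$ for all $i$ and $j$, by the choice of $C$;
\item[(b)] $g'_{i'}\le g_i+R\one$ only if $i'=i$, and $h'_{j'}\le h_j+R\one$ only if $j'=j$, since a nonzero integer multiple of $w$ has a coordinate at least $3R$.
\end{enumerate}
In particular the presentation is valid, by~(a).

Let $\delta=\norm{z-z'}_\infty\le R$.
If a grade of one presentation lies below $x$, the corresponding grade of the other lies below $x+\delta\one$.
So by~\eqref{eq:pres} the identity of $k^n$ induces a $\delta$-interleaving, and $\dM\le\di\le\delta$ for this pair.

Suppose that $\dM(M_z,M_{z'})<\eps<\delta$.
Applied to lines of direction $\one$ with $t=t'$, inequality~\eqref{eq:rank} gives, for every $x$,
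\[
  \rank M_z(x-\eps\one\le x+\eps\one)\le\dim M_{z'}(x),
\]
and likewise with $z$ and $z'$ exchanged.

\emph{Generators.}
By~(a), $e_i$ is still nonzero in $M_z(g_i+2\eps\one)$.
Hence $M_{z'}(g_i+\eps\one)\ne0$, so some generator grade of $M_{z'}$ lies below $g_i+\eps\one$.
By~(b), $g'_i\le g_i+\eps\one$.

\emph{Relations.}
We have $\dim M_z(h_j)=n-1$, so $M_{z'}(h_j-\eps\one\le h_j+\eps\one)$ has rank less than $n$.
By~(a) all $n$ generator grades of $M_{z'}$ lie below $h_j-\eps\one$, so some relation grade of $M_{z'}$ must lie below $h_j+\eps\one$.
By~(b), $h'_j\le h_j+\eps\one$.

Exchanging $z$ and $z'$ gives the reverse inequalities, so $\delta\le\eps$, a contradiction.
The last assertion follows from Lemma~\ref{lem:cubes}.
\end{proof}

\section{The position count}\label{sec:position}

The three lemmas of this section hold for all $d\ge1$.
A \emph{lattice of step $\ell>0$} is a subposet $\Lambda=(c+\ell\Z)^d$ of $\R^d$, with $c\in\R$.
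A module $M$ is \emph{$s$-steady on $\Lambda$} if $M(x\le y)$ is an isomorphism whenever $x\le y$ lie in a common cube $p+[0,s]^d$ with $p\in\Lambda$.

\begin{lemma}[Shifts]\label{lem:shifts}
Given $s>0$ and an integer $K\ge0$, consider the lattices
\[
  \Lambda_j=\bigl(js+(K+1)s\Z\bigr)^d,\qquad j=0,\dots,K.
\]
For each $S\subset\R$ with at most $K$ elements there is a $j$ such that every module with critical set $S$ is $s$-steady on $\Lambda_j$.
\end{lemma}

\begin{proof}
The $K+1$ sets $(js,js+s]+(K+1)s\Z$ are pairwise disjoint, so one of them misses $S$.
If $x\le y$ lie in $p+[0,s]^d$ with $p$ in the corresponding lattice, then each $(x_i,y_i]\subseteq(p_i,p_i+s]$ lies in that set.
\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
If $M$ and $N$ are $3r$-steady on a lattice $\Lambda$ and $\di(M,N)<r$, then $M|_\Lambda\cong N|_\Lambda$.
\end{lemma}

\begin{proof}
Take an $r$-interleaving $(\varphi,\psi)$, and for $p\in\Lambda$ consider
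\[
  M(p)\xrightarrow{\ \varphi\ }N(p+r\one)\xrightarrow{\ \psi\ }M(p+2r\one)\xrightarrow{\ \varphi\ }N(p+3r\one).
\]
Both composites of two consecutive arrows are structure maps within $p+[0,3r]^d$, hence isomorphisms.
So the middle arrow is surjective and injective, and therefore $\varphi_p$ is an isomorphism.
The isomorphisms $N(p\le p+r\one)^{-1}\varphi_p\colon M(p)\to N(p)$ are natural in $p\in\Lambda$, as both factors are.
\end{proof}

\begin{lemma}[Reconstruction]\label{lem:reconstruct}
If $M|_\Lambda\cong N|_\Lambda$ for a lattice $\Lambda$ of step $\ell$, then $\di(M,N)\le\ell$.
\end{lemma}

\begin{proof}
Let $\theta\colon M|_\Lambda\to N|_\Lambda$ be an isomorphism, and let $\lceil x\rceil$ be the least point of $\Lambda$ that is $\ge x$.
The map $x\mapsto\lceil x\rceil$ preserves order and $\lceil x\rceil\le x+\ell\one$, so the composite
\[
  \varphi_x\colon M(x)\longrightarrow M(\lceil x\rceil)\xrightarrow{\ \theta\ }N(\lceil x\rceil)\longrightarrow N(x+\ell\one)
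\]
is natural in $x$.
Define $\psi$ in the same way from $\theta^{-1}$.
With $p=\lceil x\rceil$ and $q=\lceil x+\ell\one\rceil$, naturality of $\theta$ gives
\[
  \psi_{x+\ell\one}\,\varphi_x=M(q\le x+2\ell\one)\,\theta_q^{-1}\,N(p\le q)\,\theta_p\,M(x\le p)=M(x\le x+2\ell\one).
\]
The other composite is symmetric, so $(\varphi,\psi)$ is an $\ell$-interleaving.
\end{proof}

\begin{theorem}[Position count]\label{thm:position}
Let $d\ge2$, $n\ge1$, $m\ge0$ and $K=d(n+m)$.
Then $(\Mdnm,\di)$ has asymptotic dimension $K$ and Assouad--Nagata dimension $K$.
For each $r>0$ it is covered by $K+1$ families, each $r$-disjoint, of sets of diameter at most $3(K+1)r$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lower} it suffices to construct the cover.
Take the lattices $\Lambda_0,\dots,\Lambda_K$ of Lemma~\ref{lem:shifts} with $s=3r$.
Partition the modules of $\Mdnm$ that are $3r$-steady on $\Lambda_j$ according to the isomorphism type of their restriction to $\Lambda_j$, and let $\mathcal U_j$ be the family of parts.
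Every module in $\Mdnm$ has a critical set with at most $K$ elements, so the families $\mathcal U_0,\dots,\mathcal U_K$ cover $\Mdnm$ by Lemma~\ref{lem:shifts}.
Each is $r$-disjoint by Lemma~\ref{lem:rigid}, and its members have diameter at most $3(K+1)r$ by Lemma~\ref{lem:reconstruct}.
\end{proof}

\begin{remark}[Diagrams]\label{rem:diagrams}
The upper bound holds for any set of modules that have critical sets with at most $K$ elements.
In one parameter, a direct sum of at most $n$ interval modules on intervals $[a,b)$ has a critical set with at most $2n$ elements, namely the finite endpoints.
With the isometry theorem, this recovers the upper bound $2n$ of Mitra and Virk~\cite{MitraVirk2021} for diagrams with at most $n$ points.
\end{remark}

\section{The matching distance}\label{sec:matching}

Lemma~\ref{lem:rigid} is not available for $\dM$, since slices do not determine isomorphism types.
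Slices do detect where a module changes, as was shown for the grid of grades in~\cite[Lemma~9.2]{MMV}.
We prove a lattice version of this fact, and then apply Section~\ref{sec:position} on each line.

An \emph{edge} of a lattice of step $\ell$ is a pair of its points $p\le q$ that differ by $\ell$ in one coordinate $i$ and agree in the others.
Its \emph{level} is $q_i$, and it is \emph{active} for $M$ if $M(p\le q)$ is not an isomorphism.

\begin{lemma}[Edges]\label{lem:edges}
Let $d\ge2$, $K\ge0$, $r>0$ and $s=4(2K+3)r$, and let $\Lambda$ be a lattice of step $(K+1)s$.
If $M$ and $N$ are $s$-steady on $\Lambda$ and $\dM(M,N)<r$, then they have the same active edges.
\end{lemma}

\begin{proof}
Let $p\le q$ be an edge, or let $p=q\in\Lambda$.
Put $v=\one+\frac2s(q-p)$ and $L(t)=p+tv$.
At most one coordinate of $v$ equals $2K+3$, and the others equal $1$.
So $L$ is normalized, as $d\ge2$, and $2rv\le\frac s2\one$.
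Since $L(\frac s2)=q+\frac s2\one$, it follows that
\[
  L(0),\,L(r)\in p+[0,s]^d,\qquad L(\tfrac s2+r),\,L(\tfrac s2+2r)\in q+[0,s]^d.
\]
Steadiness and~\eqref{eq:rank} now give
\begin{align*}
  \rank M(p\le q)&=\rank M\bigl(L(0)\le L(\tfrac s2+2r)\bigr)\\
  &\le\rank N\bigl(L(r)\le L(\tfrac s2+r)\bigr)=\rank N(p\le q),
\end{align*}
and by symmetry equality holds.
So $M$ and $N$ have equal ranks on all edges and, by the case $p=q$, equal dimensions at all points of $\Lambda$.
These numbers determine which edges are active.
\end{proof}

\begin{theorem}[Matching distance]\label{thm:matching}
Let $d\ge2$, $n\ge1$, $m\ge0$ and $K=d(n+m)$.
Then $(\Mdnm,\dM)$ and its metric quotient have asymptotic dimension $K$ and Assouad--Nagata dimension $K$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:lower} gives the lower bound.
Given $r>0$, put $s=4(2K+3)r$ and $\ell=(K+1)s$, and take the lattices $\Lambda_j$ of Lemma~\ref{lem:shifts}.
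Partition the modules of $\Mdnm$ that are $s$-steady on $\Lambda_j$ into the classes of the equivalence relation generated by $\dM(M,N)<r$.
This gives $K+1$ families, each $r$-disjoint, that cover $\Mdnm$.
It remains to bound the diameter of one class $Z$, belonging to a lattice $\Lambda=\Lambda_j$.

\emph{A common critical set.}
By Lemma~\ref{lem:edges} all modules in $Z$ have the same active edges.
Let $T$ be the set of their levels.
The intervals $(c-\ell,c]$, $c\in T$, are disjoint, and each of them meets every critical set of every module in $Z$.
So $|T|\le K$.

For $M\in Z$ put $\widehat M(x)=M(\lfloor x\rfloor)$, where $\lfloor x\rfloor$ is the greatest point of $\Lambda$ that is $\le x$.
As $\widehat M|_\Lambda=M|_\Lambda$, Lemma~\ref{lem:reconstruct} gives $\dM(M,\widehat M)\le\di(M,\widehat M)\le\ell$.
The map $\widehat M(x\le y)$ is a composite of maps of $M$ along edges, and the edges in direction $i$ have levels in $(x_i,y_i]$.
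So $T$ is a critical set for $\widehat M$, for every $M\in Z$.

\emph{One slice at a time.}
Fix a normalized line $L$ and put $r'=r+2\ell$.
There are at most $dK$ parameters $t$ for which some coordinate of $L(t)$ lies in $T$, and they form a critical set for all the slices $\widehat M\circ L$, $M\in Z$.
By Lemma~\ref{lem:shifts} in one parameter, these slices are all $3r'$-steady on a single lattice $\Lambda'\subset\R$ of step $3(dK+1)r'$.

If $M,N\in Z$ and $\dM(M,N)<r$, then $\di(\widehat M\circ L,\widehat N\circ L)<r'$, so by Lemma~\ref{lem:rigid} the two slices have isomorphic restrictions to $\Lambda'$.
Isomorphism is transitive, so the same conclusion holds for all $M,N\in Z$.
Lemma~\ref{lem:reconstruct} then gives $\di(\widehat M\circ L,\widehat N\circ L)\le3(dK+1)r'$.
This bound does not depend on $L$, so
\[
  \dM(M,N)\le2\ell+3(dK+1)(r+2\ell)\qquad\text{for all }M,N\in Z.
\]
Since $\ell=4(K+1)(2K+3)r$, the right side is a constant multiple of $r$.
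\end{proof}

\section{Discussion}\label{sec:disc}

The grid used in~\cite{MMV} is spanned by the grades of the module.
It moves with the module and degenerates when two coordinates meet, and the stability lemma, the induction and the gluing there are needed to handle these two effects.
A lattice fixed in advance has neither.
Inside a lattice cell, coordinates may meet and summands may appear or vanish without affecting the argument.
The continuous families of non-isomorphic modules exhibited in~\cite[\S3]{MMV} also need no separate treatment, since a family $\mathcal U_j$ may have any number of members.

The direct construction also controls the constants.
The induction in~\cite{MMV} loses a factor at each of its $K$ steps, whereas the constant here is $3(K+1)$ for the interleaving distance and $O(dK^3)$ for the matching distance.
We do not claim that either is optimal.

\end{document}
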